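\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\pcrad}{\mathsf{PC}^{\mathrm{rad}}_{\R}}
\newcommand{\pcP}{\mathsf{PC}^{+}}
\newcommand{\sos}{\mathsf{SoS}}
\newcommand{\bool}{\mathsf{Bool}}
\newcommand{\sosbool}{\mathsf{SoS+Bool}}
\newcommand{\tpc}{\mathsf{TPC}_{\R}}
\newcommand{\tsos}{\mathsf{TSoS}}
\newcommand{\Find}{F_{\mathrm{ind}}}
\newcommand{\Fring}{F_{\mathrm{ring}}}
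\newcommand{\ev}{\operatorname{ev}}
\renewcommand{\phi}{\varphi}

\title{Prime Ideals and First-Order Theories for Semi-Algebraic Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Part, Thapen and Tzameret characterized constant degree sum-of-squares, and constant degree polynomial calculus with the radical rule, by first-order theories. Their proof passes through a sequent calculus, free-cut elimination, a rule-by-rule translation and a simulation between propositional systems. We give a shorter proof that needs none of these. A degree lower bound yields a radical ideal in a nonstandard ring of polynomials. A greedy construction extends it to a prime ideal, and the quotient is a model of the theory.

One construction serves both proof systems, and it extends the sum-of-squares characterization to formulas with ring quantifiers. We also show that the polynomial calculus translation needs small corrections over finite fields and over domains that are not fields, and we prove the corrected statement for every integral domain.
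\end{abstract}

\section{Introduction}

This paper concerns the link between first-order reasoning and low degree algebraic proofs. The polynomial calculus~\cite{CEI96} and sum-of-squares ($\sos$, see~\cite{BS14}) certify that a system of polynomial equations has no solution, and their constant degree fragments underlie many algorithms. Part, Thapen and Tzameret~\cite{PTT} introduced theories $\tpc$ and $\tsos$ that match these fragments. To obtain constant degree refutations of a family of systems, it is then enough to give one first-order argument, which may use induction and reasoning by cases.

The harder direction of their result leads from the theory to the refutations. We prove it in the contrapositive, by building a model. The translation turns a conjunction into a union of sets of polynomials, and a disjunction into a product. For a prime ideal $P$, a product of two sets lies in $P$ exactly when one of the sets does. So the quotient by $P$ respects the translation automatically, and the task is to choose $P$ so that induction holds.

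\subsection{Our results}

\subsubsection{The translation theorems}

We give a new proof of the following. The exact statements are in Section~\ref{sec:formulas}.

\begin{theorem*}[Theorems~\ref{thm:sos} and~\ref{thm:pc}; informal]
Let $\phi(\bar i)$ be a formula of the class admitted in the induction scheme. Then $\tsos$ proves $\forall\bar i\,\neg\phi(\bar i)$ exactly when the translations of $\phi$ have $\sos$ refutations of constant degree, using the Boolean axioms. The same relation holds between $\tpc$ and the polynomial calculus with the radical rule.
\end{theorem*}

Theorem~\ref{thm:sos} is~\cite[Theorem~38]{PTT}, without its restriction to formulas having no ring quantifiers.\footnote{Theorem numbers and comments on~\cite{PTT} refer to the arXiv version of May 2021. We have not compared it with the journal text.} Theorem~\ref{thm:pc} contains~\cite[Theorem~35]{PTT}, and it contains~\cite[Theorem~31]{PTT} for infinite fields. For every other integral domain the latter fails as literally stated (Section~\ref{sec:rings}), and Theorem~\ref{thm:pc} gives a corrected form.

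\subsubsection{The proof}

In Section~\ref{sec:systems} we show that a system with no low degree refutation lies in a radical ideal truncated at a given degree. For $\sos$ this ideal is the kernel of a positive semidefinite form.

In Section~\ref{sec:model} we make the degree nonstandard. The truncated ideal then becomes a true radical ideal $I$ in the ring of polynomials of standard degree. We build a product $g\notin I$ one factor at a time. For each induction formula we find the least index at which its translation contains some $p$ with $gp\notin I$, and multiply $g$ by~$p$. The polynomials that are eventually sent into $I$ by $g$ form the required prime ideal. This argument, Lemma~\ref{lem:prime}, takes the place of the proof theory.

Section~\ref{sec:reflection} proves the converse direction. Beyond elementary algebra, we use only the completeness, compactness and L\"owenheim--Skolem theorems and M.~Riesz's form of the Hahn--Banach theorem.

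\subsection{Relation to previous work}

The theories, the translation and the theorems themselves are due to~\cite{PTT}, and we know of no proof other than the one given there. That proof follows Beckmann, Pudl\'ak and Thapen~\cite{BPT14}. It recasts the theory as a sequent calculus, eliminates free cuts, and supplies a derivation for each axiom and rule. For $\tsos$ the resulting derivations lie in an intermediate system $\pcP$. A second induction, extending work of Berkholz~\cite{Ber18}, converts them to $\sos$ while tracking an error parameter. We do not need this simulation, but it follows from our argument with the same degree bound (Corollary~\ref{cor:sim}). The syntactic method does have an advantage: it describes how to construct the refutations, whereas ours shows only that they exist.

Our construction is a form of forcing. Securing induction by choosing the least index at which a formula can be made to fail is an idea of Paris and Wilkie~\cite{PW85}, developed by Riis and put in a general setting by Atserias and M\"uller; see~\cite{AM15}. The use of nonstandard models to study propositional lower bounds goes back to Ajtai~\cite{Ajt94}, and rings of polynomials of standard degree were used by van den Dries and Schmidt~\cite{DS84}. Our contribution is to use polynomials outside a truncated radical ideal as the conditions, and to see that this yields the translation theorems.

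Lemma~\ref{lem:sosideal} combines two known arguments. One is $\sos$ duality by means of an order unit, as in Atserias and Hakoniemi~\cite{AH19}. The other shows that the kernel of a positive semidefinite moment matrix is a real radical ideal, as in Lasserre, Laurent and Rostalski~\cite{LLR08}. Section~\ref{sec:reflection} follows the plan of~\cite[Section~7]{PTT} and uses its evaluation term. We shorten that argument by coding polynomials as indices and by checking $\sos$ refutations directly.

\section{Proof systems and truncated ideals}\label{sec:systems}

Throughout, $\R$ is an integral domain and $\R[x]=\R[x_0,x_1,\dots]$. We identify the equation $p=0$ with the polynomial $p$, and give all constants degree $0$. Sets of polynomials may be infinite, but refutations are finite. The set of \emph{Boolean axioms} is $\bool=\{x_j^2-x_j:j\in\NN\}$.

\begin{definition}
A \emph{$d$-ideal} is a set $J\subseteq\R[x]$ of polynomials of degree at most $d$ such that
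\begin{enumerate}
\item[(I1)] $J$ is an $\R$-module, and $pq\in J$ whenever $p\in J$ and $\deg(pq)\le d$;
\item[(I2)] if $cp^2\in J$ for a nonzero $c\in\R$, then $p\in J$;
\item[(I3)] $1\notin J$.
\end{enumerate}
When $\R=\reals$, we call $J$ \emph{real} if $q_1^2+\dots+q_m^2\in J$ always implies $q_1,\dots,q_m\in J$.
\end{definition}

By expanding $q$ into monomials, it suffices to check (I1) when $q$ is a variable.

\subsection{The polynomial calculus}

A $\pcrad$ \emph{derivation} from $S$ is a list of polynomials. Each is $0$, is in $S$, or comes from earlier ones by one of the rules
\[
\frac{p\qquad q}{ap+bq}\quad(a,b\in\R),\qquad\qquad
\frac{p}{x_jp},\qquad\qquad \frac{p^2}{p}.
\]
The last is the \emph{radical rule}. The degree of a derivation is the largest degree of a line. A \emph{refutation} ends in $1$, and a \emph{weak refutation} ends in a nonzero constant. Over a field, one further step turns a weak refutation into a refutation.

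\begin{lemma}\label{lem:pcideal}
If $S$ has no weak $\pcrad$ refutation of degree at most $d$, then some $d$-ideal contains all members of $S$ of degree at most $d$.
\end{lemma}

\begin{proof}
Let $J$ consist of those $p$ for which some $cp$, with $c\in\R$ nonzero, is derivable in degree at most $d$. Then (I3) holds by assumption. If $cp$ and $c'q$ are derivable, so are $cc'(ap+bq)$ and, when the degree permits, $cx_jp$. This gives (I1). From $c'cp^2$ we derive $(c'cp)^2$ and then $c'cp$, which gives~(I2).
\end{proof}

\subsection{Sum-of-squares}

An $\sosbool$ \emph{refutation} of $S\subseteq\reals[x]$ is an identity $\sum_j r_jp_j+\sum_k s_k^2=-1$ in $\reals[x]$, with all $p_j\in S\cup\bool$. Its degree is the largest degree of a summand $r_jp_j$ or $s_k^2$.

We use the M.~Riesz extension theorem~\cite[Chapter~2]{Akh65}. It says that if $C$ is a convex cone and $U$ a subspace in a real vector space $V$, with $V=U+C$, then any linear functional on $U$ that is nonnegative on $U\cap C$ extends to one on $V$ that is nonnegative on $C$.

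\begin{lemma}\label{lem:sosideal}
If $S$ has no $\sosbool$ refutation of degree at most $2d$, then some real $d$-ideal contains all members of $S\cup\bool$ of degree at most $d$.
\end{lemma}

\begin{proof}
Let $V$ be the space of polynomials of degree at most $2d$. Let $C$ be the cone of all sums $\sum r_jp_j+\sum s_k^2$ with $p_j\in S\cup\bool$ and all summands in $V$, so $-1\notin C$. Let $u,w$ be monomials of degree at most $d$. Replacing one factor $x_j^2$ by $x_j$ at a time shows that $\pm(u^2-u)\in C$. Hence $C$ contains
\[
1-u^2=(1-u)^2-2(u^2-u)
\quad\text{and}\quad
2\pm2uw=(u\pm w)^2+(1-u^2)+(1-w^2).
\]
Every monomial in $V$ has the form $uw$, so $V=\reals+C$. By Riesz's theorem there is a linear functional $E$ on $V$ with $E(1)=1$ and $E\ge0$ on $C$.

The form $(p,q)\mapsto E(pq)$ is positive semidefinite on polynomials of degree at most $d$. Let $J$ be its kernel. By Cauchy--Schwarz, such a polynomial $p$ is in $J$ exactly when $E(p^2)=0$. So $J$ is a subspace and $1\notin J$. If $p\in S\cup\bool$ has degree at most $d$, then $\pm p^2\in C$, so $p\in J$.

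If $p\in J$ and $\deg(x_jp)\le d$, then $\pm(x_j^2-x_j)p^2\in C$. Thus $E((x_jp)^2)=E(p\cdot x_jp)=0$, proving~(I1). Finally let $\sum q_i^2\in J$. Top-degree parts of squares cannot cancel, so each $q_i^2$ has degree at most $d$. Now $\sum E(q_i^2)=E(1\cdot\sum q_i^2)=0$, so every $q_i$ is in $J$. This shows that $J$ is real, and includes (I2).
\end{proof}

The system $\pcP$ extends $\mathsf{PC}^{\mathrm{rad}}_{\reals}$ by the rule that infers $p^2$ from $p^2+\sum q_i^2$. We note in passing that the lemma reproves~\cite[Theorem~15]{PTT}.

\begin{corollary}\label{cor:sim}
If $S\cup\bool$ has a $\pcP$ refutation of degree $d$, then $S$ has an $\sosbool$ refutation of degree at most $2d$.
\end{corollary}

\begin{proof}
Otherwise the real $d$-ideal of Lemma~\ref{lem:sosideal} contains every line of the refutation, including~$1$.
\end{proof}

\section{The first-order theories}\label{sec:theories}

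We recall the definitions of~\cite{PTT}. The logic is first-order logic with equality, with an \emph{index} sort and a \emph{ring} sort. The language has
\begin{itemize}
\item the ring operations $+,-,\cdot$ and an oracle symbol $X$ from indices to ring elements;
\item sets $\Find$ and $\Fring$ of symbols for all functions $\NN^k\to\NN$ and $\NN^k\to\R$ respectively ($k\ge0$);
\item recursively, for each ring term $t(i,\bar m,\bar z)$, a function symbol with arguments $n,\bar m,\bar z$, written as the \emph{big sum} $\sum_{i<n}t(i,\bar m,\bar z)$.
\end{itemize}
Relations on indices are expressed through their characteristic functions. Call a term or formula \emph{pure} if it mentions neither $X$ nor any ring variable, even inside a big sum symbol. Pure formulas have their evident meaning in $(\NN,\R)$. The class $\Phi$, written $\Phi_=^{\R}$ in~\cite{PTT}, is obtained from the atomic formulas and the pure formulas by applying $\wedge$, $\vee$ and universal quantifiers of either sort.

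The axioms of $\tpc$ are the universal closures of the following.
\begin{itemize}
\item The commutative ring axioms, and $yz=0\to y=0\vee z=0$.
\item The equations $\sum_{i<0}t(i)=0$ and $\sum_{i<n+1}t(i)=\sum_{i<n}t(i)+t(n)$.
\item \emph{Background truth:} all true pure sentences.
\item \emph{Induction:} $\psi(0)\wedge\forall i\,(\psi(i)\to\psi(i+1))\to\forall i\,\psi(i)$, for $\psi\in\Phi$.
\end{itemize}
The theory $\tsos$ is $\mathsf{TPC}_{\reals}$ with the Boolean axiom $X(i)(1-X(i))=0$ and the sum-of-squares scheme
\[
\textstyle\sum_{i<n}t(i)^2=0\ \wedge\ j<n\ \to\ t(j)=0.
\]
All the schemes allow parameters of both sorts.

\section{Translation of formulas}\label{sec:formulas}

Let $\W$ be the structure $(\NN,\R[x])$ in which $X(j)$ is $x_j$ and the other symbols have their natural meanings. The translation $\ang{t}_\alpha$ of a term is its value in $\W$ under the assignment $\alpha$. It is convenient to allow $\alpha$ to send ring variables to polynomials, and not only to constants.

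A formula $\psi\in\Phi$ translates to a set of polynomials $\ang{\psi}_\alpha$. For pure $\psi$ this is $\{0\}$ if $\psi$ is true under $\alpha$, and $\{1\}$ if not. In the remaining cases,
\begin{align*}
\ang{s=t}_\alpha&=\{\ang{s}_\alpha-\ang{t}_\alpha\},\\
\ang{\psi\wedge\theta}_\alpha&=\ang{\psi}_\alpha\cup\ang{\theta}_\alpha,&
\ang{\forall i\,\psi}_\alpha&=\textstyle\bigcup_{n\in\NN}\ang{\psi}_{\alpha[i\mapsto n]},\\
\ang{\psi\vee\theta}_\alpha&=\{pq:p\in\ang{\psi}_\alpha,\ q\in\ang{\theta}_\alpha\},&
\ang{\forall y\,\psi}_\alpha&=\textstyle\bigcup_{c\in\R}\ang{\psi}_{\alpha[y\mapsto c]}.
\end{align*}
We often write the values of the free variables in place of $\alpha$.

\begin{lemma}\label{lem:degree}
For each ring term $t(\bar i,\bar y)$ there is $e\in\NN$ such that, for all $\bar n$, the map $\bar y\mapsto t(\bar n,\bar y)$ on $\W$ is given by a polynomial in $\R[x][\bar y]$ of total degree at most $e$ in $x$ and $\bar y$.
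\end{lemma}

\begin{proof}
This holds for variables, $X$, the symbols of $\Fring$ and the ring operations. It is preserved by composition. A big sum inherits the bound of its summand.
\end{proof}

Consequently, when $\alpha$ sends ring variables to constants, the degrees in $\ang{\psi}_\alpha$ have a bound depending only on $\psi$. We can now state the two theorems. In both, $\phi(\bar i)$ is a formula in $\Phi$ whose only free variables are the index variables $\bar i$.

\begin{theorem}\label{thm:sos}
Let $\R=\reals$. Then $\tsos\vdash\forall\bar i\,\neg\phi(\bar i)$ if and only if there is $d\in\NN$ such that every $\ang{\phi}_{\bar n}$ has an $\sosbool$ refutation of degree at most $d$.
\end{theorem}

\begin{theorem}\label{thm:pc}
Let $\R$ be any integral domain. If $\R$ is finite, assume that $\phi$ has no ring quantifiers. Then $\tpc\vdash\forall\bar i\,\neg\phi(\bar i)$ if and only if there is $d\in\NN$ such that every $\ang{\phi}_{\bar n}$ has a weak $\pcrad$ refutation of degree at most $d$.
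\end{theorem}

\section{From first-order proofs to refutations}\label{sec:model}

This section proves the following.

\begin{proposition}\label{prop:model}
Let $\R$ and $\phi$ be as in Theorem~\ref{thm:pc}. Suppose that for every large $d$ there are a tuple $\bar n$ and a $d$-ideal $J_d\supseteq\ang{\phi}_{\bar n}$. Then $\exists\bar i\,\phi(\bar i)$ is consistent with $\tpc$. If the $J_d$ are real and contain $\bool$, it is consistent with $\tsos$.
\end{proposition}

\begin{proof}[Proof of ``only if'' in Theorems~\ref{thm:sos} and~\ref{thm:pc}]
Suppose no degree bound works for all $\bar n$. The sets $\ang{\phi}_{\bar n}$ have bounded degree, so Lemma~\ref{lem:sosideal} or Lemma~\ref{lem:pcideal} supplies the $J_d$. By Proposition~\ref{prop:model} the theory does not prove $\forall\bar i\,\neg\phi(\bar i)$.
\end{proof}

\subsection{Choosing a prime ideal}

Let $A$ be a countable commutative ring, and $I$ a proper ideal such that $p^2\in I$ implies $p\in I$. Let $N$ be a linear order with a least element. Call a family $(S_i)_{i\in N}$ of subsets of $A$ \emph{tame} if, for each $g\in A$, the set $\{i:gS_i\not\subseteq I\}$ is empty or has a least element.

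\begin{lemma}\label{lem:prime}
Given countably many tame families, there is a prime ideal $P\supseteq I$ such that
\begin{enumerate}
\item[(a)] for each $p\in P$ there is $g\in A\setminus P$ with $gp\in I$;
\item[(b)] for each given family, $\{i:S_i\not\subseteq P\}$ is empty or has a least element.
\end{enumerate}
\end{lemma}

\begin{proof}
Add the constant families $S_i=\{a\}$ for $a\in A$, which are tame, and list all the families. We define elements $g_0=1,g_1,g_2,\dots$ outside $I$, each dividing the next. At step $k$ consider the $k$th family. If $g_kS_i\subseteq I$ for all $i$, let $g_{k+1}=g_k$. Otherwise take the least $i$ for which this fails, choose $p\in S_i$ with $g_kp\notin I$, and let $g_{k+1}=g_kp$. Put
\[
P=\{q\in A: g_kq\in I\text{ for some }k\}.
\]
This is an increasing union of ideals. It contains $I$ and omits $1$. Moreover,
\begin{equation}\label{eq:cancel}
\text{if $a$ divides some $g_k$ and $ab\in P$, then $b\in P$.}
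\end{equation}
Indeed, for large $m$ we have $a\mid g_m$ and $g_mab\in I$. So the multiple $(g_mb)^2$ is in $I$, and hence so is~$g_mb$.

If $a\notin P$, then the step for the family $\{a\}$ makes $a$ divide some $g_k$. So $P$ is prime by~\eqref{eq:cancel}. Taking $b=1$ in~\eqref{eq:cancel} shows that no divisor of any $g_k$ is in $P$, which gives (a). For (b), look at the step that treats the family. In the first case every $S_i$ lies in $P$. In the second, $S_j\subseteq P$ for all $j<i$, while the chosen $p\in S_i$ divides $g_{k+1}$ and so is not in $P$.
\end{proof}

\subsection{The model}

Assume the hypothesis of Proposition~\ref{prop:model}. By compactness it is enough to satisfy $\exists\bar i\,\phi$ together with a finite set $T_0$ of axioms. Let $L$ be a finite language containing the symbols of $\phi$ and $T_0$, the ring operations and constants $0,1$, and zero, successor and order on indices. In this subsection all terms and formulas of the theory are taken from $L$.

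Expand the $L$-reduct of $\W$ by the degree function and the binary relation $p\in J_d$, with $J_d$ empty for small $d$. Let $\M$ be a countable model of the complete theory of this structure that has a nonstandard index $D$. Write $N$ for the index sort of $\M$ and $\R^*$ for its ring elements of degree $0$, and set
\[
A=\{p:\deg p\text{ is standard}\},\qquad I=A\cap J_D.
\]
Conditions (I1)--(I3) are first-order, so they hold of $J_D$ in $\M$. Since $D$ exceeds every standard number, $I$ is a proper ideal of the ring $A$, and it satisfies (I2) for $c\in\R^*$. For fixed $t$ and $e$, Lemma~\ref{lem:degree} is also a first-order sentence. Hence for each ring term $t$ and all $\bar n\in N$,
\begin{equation}\label{eq:poly}
\bar y\mapsto t(\bar n,\bar y)\text{ is a polynomial in $A[\bar y]$, of degree bounded in terms of $t$ alone.}
\end{equation}
Thus $(N,A)$ is an $L$-structure, and its functions respect congruence modulo any ideal of $A$.

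For each $\psi\in\Phi$, the clauses of the translation give a first-order definition of $p\in\ang{\psi}_\alpha$. We read this definition in $\M$, for assignments $\alpha$ into $(N,A)$. The sets $\ang{\psi}_\alpha$ then lie in $A$. The hypothesis of the proposition transfers to $\M$, so $\ang{\phi}_{\bar n}\subseteq I$ for some $\bar n\in N$.

Consider the families $S_n=\ang{\psi}_{\alpha[i\mapsto n]}$, for all $\psi(i)\in\Phi$ and all values of its parameters in $(N,A)$. There are countably many. Each is tame, because $gS_n\not\subseteq I$ is equivalent to the first-order condition $\exists p\in S_n\,(gp\notin J_D)$, and $\M$ satisfies the least number principle for all formulas. Let $P$ be given by Lemma~\ref{lem:prime}. Our model is
\[
\K=(N,A/P).
\]

No nonzero $c\in\R^*$ lies in $P$. Otherwise (a) would give $g\notin P$ with $cg^2\in I$, contradicting (I2). So $\R^*$ embeds in $A/P$. Pure ring terms take values in $\R^*$, and therefore pure formulas have the same truth values in $\K$ as in $\M$.

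\begin{lemma}\label{lem:roots}
For each $\psi\in\Phi$ and ring variable $y$ there is $e\in\NN$ such that, for any values of the other variables, $\psi$ holds in $\K$ either for all values of $y$ or for at most $e$ of them.
\end{lemma}

\begin{proof}
If $y$ is not free in $\psi$, take $e=0$. For ring equations use~\eqref{eq:poly} and the fact that $A/P$ is a domain. For $\vee$ and $\wedge$ add the two bounds. A universal quantifier takes an intersection, which preserves the bound.
\end{proof}

\begin{lemma}\label{lem:truth}
Let $\psi\in\Phi$, and suppose that $\R$ is infinite or $\psi$ has no ring quantifiers. Then $\psi$ holds in $\K$ under $\alpha$ (taken modulo $P$) if and only if $\ang{\psi}_\alpha\subseteq P$.
\end{lemma}

\begin{proof}
Use induction on $\psi$. Pure formulas were treated above. Equations, conjunctions and index quantifiers are immediate, and disjunctions follow because $P$ is prime. Finally, $\ang{\forall y\,\theta}_\alpha\subseteq P$ means that $\theta$ holds in $\K$ at every element of $\R^*$. In this case $\R^*$ is infinite, so by Lemma~\ref{lem:roots} this is equivalent to $\forall y\,\theta$.
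\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
By Lemma~\ref{lem:truth}, $\K$ satisfies $\exists\bar i\,\phi$. We check the axioms in $T_0$.

\emph{Basic axioms.} The ring and big sum axioms are equations true in $\W$. They pass to $\M$, to its substructure $(N,A)$ and to the quotient $\K$. There are no zero divisors because $P$ is prime. Background truth holds because $\K$ and $\M$ agree on pure formulas.

\emph{Induction.} If Lemma~\ref{lem:truth} applies to $\psi(i)$, then by (b) the set of $i$ at which $\psi$ fails is empty or has a least element. Every nonzero element of $N$ is a successor, so induction holds for $\psi$. If $\R$ is finite, we first remove the ring quantifiers from $\psi$. By Lemma~\ref{lem:roots}, $\forall y\,\theta(y)$ is equivalent in $\K$ to $\theta(b_0)\wedge\dots\wedge\theta(b_e)$, where the new parameters $b_j$ are distinct, or exhaust $A/P$ if it has at most $e$ elements.

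\emph{The axioms of $\tsos$.} Suppose the $J_d$ are real and contain $\bool$. Then $X(i)(1-X(i))\in I$ for all $i\in N$, giving the Boolean axiom. Also, $\W$ and hence $\M$ satisfy the universal closure of
\[
\textstyle g^2\sum_{i<n}t(i)^2\in J_d\ \wedge\ j<n\ \to\ g\,t(j)\in J_d.
\]
If $\sum_{i<n}t(i)^2\in P$, then by (a) there is $g\notin P$ with $g^2\sum_{i<n}t(i)^2\in I$. For $j<n$ we obtain $g\,t(j)\in I\subseteq P$, and so $t(j)\in P$. This is the sum-of-squares axiom in $\K$.
\end{proof}

\section{Formalizing refutations in the theories}\label{sec:reflection}

We turn to the ``if'' directions. Suppose each $\ang{\phi}_{\bar n}$ has a refutation $\pi_{\bar n}$ of the relevant kind, of degree at most $d$. We define evaluation at $X$ inside $\tpc$, show that it is a homomorphism, and apply it to~$\pi_{\bar n}$.

\subsection{Coding and evaluating polynomials}

Only countably many elements of $\R$ are involved. These are the coefficients and scalars in the $\pi_{\bar n}$, the values of quantified ring variables that produce the assumptions they use, and the values of the $\Fring$ symbols mentioned in $\phi$. Let $\R_0$ be the subring they generate. In this section assignments, and the ring quantifier clause of the translation, use only values in $\R_0$. Each $\pi_{\bar n}$ still refutes $\ang{\phi}_{\bar n}$.

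Write each big sum in $\phi$ with its arguments substituted into the summand, and count that summand as a subterm. Increase $d$ so that it is at least $2$ and bounds the degrees of the translations of all subterms and subformulas of $\phi$. Delete any zero summands from $\sos$ refutations. Every polynomial we need now lies in the countable set $V$ of polynomials over $\R_0$ of degree at most $d$.

Fix a bijection between $V$ and $\NN$, and \emph{regard polynomials as indices}. Operations on $V$, and relations such as ``$p\in\ang{\psi}_\alpha$'' and ``$p$ is line $k$ of $\pi_{\bar n}$'', are then given by symbols in $\Find$. All true pure statements about them are axioms. Let $\iota\in\Fring$ send the constant polynomial $a\in\R_0$ to the ring element $a$.

List the monomials in $V$ without repetition as $m_0,m_1,\dots$. Write $m_k=x_{v_1(k)}\cdots x_{v_e(k)}$, where $e=\deg m_k$, and let $\delta_l(k)$ be $1$ for $l\le e$. For $e<l\le d$ put $\delta_l(k)=0$ and $v_l(k)=0$. Let $c(p,k)$ be the coefficient of $m_k$ in $p$, and choose $B(p)$ so that $c(p,k)=0$ for $k\ge B(p)$. Define the terms
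\[
\mu(k)=\prod_{l=1}^{d}\bigl(1-\delta_l(k)+\delta_l(k)X(v_l(k))\bigr),
\qquad
\ev(p)=\sum_{k<B(p)}c(p,k)\,\mu(k).
\]

The theory $\tpc$ proves the usual rules for big sums: sums with equal summands are equal, sums are linear, two summations commute, and a run of zero summands leaves a partial sum unchanged. Each rule follows by induction on an upper limit $k$. The induction formula is the desired equation, disjoined where necessary with a pure condition on $k$, and so is in $\Phi$. For example, the first rule uses $k>n\vee\sum_{i<k}s(i)=\sum_{i<k}t(i)$.

\begin{lemma}\label{lem:ev}
The following are provable in $\tpc$.
\begin{enumerate}
\item $\ev(a)=\iota(a)$ for $a\in\R_0$, and $\ev(x_j)=X(j)$.
\item If $p=\sum_{j<n}a_jq_j$ as polynomials, then $\ev(p)=\sum_{j<n}\iota(a_j)\ev(q_j)$. Here $a_j\in\R_0$ and $q_j\in V$ are given by index terms in $j$ and other parameters.
\item If $\deg(pq)\le d$, then $\ev(pq)=\ev(p)\ev(q)$.
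\end{enumerate}
\end{lemma}

\begin{proof}
Dropping zero summands gives $\ev(am_k)=\iota(a)\mu(k)$, and item~1 follows.

For item~2, background truth provides an upper bound $B$ for $B(p)$ and all the $B(q_j)$, and the identity $c(p,k)=\sum_{j<n}\iota(a_j)c(q_j,k)$. Multiply this by $\mu(k)$, sum over $k<B$, and exchange the summations.

For item~3, first let $p,q$ be monomials. By background truth, the list of variables of $pq$ is a permutation of the lists for $p$ and $q$ joined together. Since $d$ is fixed, there are finitely many cases for the lengths and the permutation, and commutativity settles each one. In general, write $p=\sum_j a_ju_j$ and $q=\sum_k b_kw_k$ in terms of their monomials with nonzero coefficients. All the $u_jq$ and $u_jw_k$ are in $V$, so item~2 gives
\[
\ev(pq)=\sum_j\iota(a_j)\ev(u_jq)
=\sum_j\iota(a_j)\sum_k\iota(b_k)\ev(u_j)\ev(w_k)=\ev(p)\ev(q).\qedhere
\]
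\end{proof}

\subsection{Soundness}

\begin{lemma}\label{lem:assumptions}
$\tpc$ proves that if $\phi(\bar n)$ holds and $p\in\ang{\phi}_{\bar n}$, then $\ev(p)=0$.
\end{lemma}

\begin{proof}
We show by induction on the ring subterms $t$ and the subformulas $\psi$ of $\phi$ that the theory proves, for all indices $\bar m$ and all $\bar a\in\R_0$,
\[
t(\bar m,\iota(\bar a))=\ev(\ang{t}_{\bar m,\bar a})
\qquad\text{and}\qquad
\psi(\bar m,\iota(\bar a))\wedge p\in\ang{\psi}_{\bar m,\bar a}\ \to\ \ev(p)=0.
\]
The clauses defining the translation are available as background truths. For terms, item~1 of Lemma~\ref{lem:ev} covers variables, $X$ and $\Fring$, item~2 covers $+$, $-$ and big sums, and item~3 covers products.

A true pure formula translates to $\{0\}$, and the claim for equations follows from the claim for terms. If $\psi$ is a conjunction or is universally quantified, then $p$ belongs to the translation of a conjunct or an instance, which is true if $\psi$ is. If $\psi$ is $\psi_1\vee\psi_2$, then $p=p_1p_2$ with $p_l$ in the translation of $\psi_l$. One factor evaluates to $0$, and hence so does $p$, by item~3.
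\end{proof}

\begin{proof}[Proof of ``if'' in Theorems~\ref{thm:sos} and~\ref{thm:pc}]
Argue in the theory and assume $\phi(\bar n)$. By background truth, $\pi_{\bar n}$ is a correct refutation of $\ang{\phi}_{\bar n}$.

For Theorem~\ref{thm:sos}, write it as $\sum_j r_jp_j+\sum_k s_k^2=0$ with $s_0=1$. Each $\ev(p_j)$ is $0$, by Lemma~\ref{lem:assumptions} or by the Boolean axiom. Lemma~\ref{lem:ev} gives $\sum_k\ev(s_k)^2=0$. The sum-of-squares scheme now yields $1=\ev(s_0)=0$, a contradiction.

For Theorem~\ref{thm:pc}, let the lines be $p_0,\dots,p_l$. Use induction on $k$ in the formula
\[
\forall j\,(j\ge k\ \vee\ j>l\ \vee\ \ev(p_j)=0),
\]
which is in $\Phi$. Lemma~\ref{lem:assumptions} handles the assumptions. Lemma~\ref{lem:ev} handles the rules, together with the absence of zero divisors in the case of the radical rule. So $\ev(p_l)=0$. But $p_l$ is a nonzero constant, and $\ev(p_l)=\iota(p_l)\ne0$ by background truth.
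\end{proof}

\section{The hypotheses on the ring}\label{sec:rings}

In~\cite[Theorem~31]{PTT} the ``only if'' direction of Theorem~\ref{thm:pc} is stated for all integral domains, with ring quantifiers allowed and with refutations ending in $1$. Both of our changes to that statement are needed.

\begin{proposition}
If $\R$ is not an infinite field, then there is a sentence $\phi\in\Phi$ that is refutable in $\tpc$ but whose translation has no $\pcrad$ refutation of any degree.
\end{proposition}

\begin{proof}
A prime ideal of $\R[x]$ is closed under the rules of $\pcrad$, so no subset of one has a refutation.

Suppose $\R$ has a nonzero nonunit $a$. Let $\phi$ be $X(0)=0\wedge X(0)=a$. The theory refutes it, since $a\ne0$ is a background truth. Its translation $\{x_0,x_0-a\}$ lies in the prime ideal of polynomials whose constant term belongs to a fixed maximal ideal containing $a$.

Otherwise $\R$ is a field with $q$ elements. Let $\phi$ be $\forall y\,(y^q=y)\wedge X(0)^q=X(0)+1$. The theory refutes it by taking $y=X(0)$. Its translation is $\{0,x_0^q-x_0-1\}$, which generates a proper ideal and so lies in a prime ideal.
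\end{proof}

The second example reflects the fact that the translation of $\psi(t)$ need not be contained in that of $\forall y\,\psi(y)$ when $t$ mentions $X$. Over infinite rings, Lemma~\ref{lem:roots} overcomes this difficulty.

\end{document}
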